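\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp control of truncated Riesz transforms]{Sharp dependence on the exponent and the dimension in the control of higher order truncated Riesz transforms}
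\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_k$ be a Riesz transform of order $k\ge3$ on $\R^d$, with truncations $R_k^t$. We prove that for all $d\ge2$ and $2\le p<\infty$ the best constant in
\[
\big\|\sup_{t>0}|R_k^tf|\big\|_{L^p(\R^d)}\le C\|R_kf\|_{L^p(\R^d)}
\]
equals, up to factors depending only on $k$,
\[
\min(p,d)^{(k-2)/4}+d^{(k-2)/2-d/(2p)}.
\]
The same is true for a single truncation. Hence the optimal dimension-free constant has order $(p/\log p)^{k/2-1}$; the previous bound was $O(p^{k/2+2})$. We also show that the $L^1$ norm of the kernel of the operator $M_k$ given by $R_k^1=M_kR_k$ is asymptotic to $c_kd^{k/2-1}$, and we identify $c_k$. This sharpens a theorem of Kucharski, Kwa\'snicki and Wr\'obel, according to which the norm tends to infinity with $d$.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and let $P\neq0$ be a harmonic polynomial on $\R^d$, homogeneous of degree $k\ge1$. The associated truncated Riesz transforms are
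\[
R_P^tf(x)=\frac{\Gamma(\frac{d+k}2)}{\pi^{d/2}\Gamma(\frac k2)}\int_{|y|>t}\frac{P(y)}{|y|^{d+k}}f(x-y)\,dy,\qquad t>0.
\]
Their limit as $t\to0^+$ is the Riesz transform $R_P$ of order $k$, whose symbol is $(-i)^kP(\xi/|\xi|)$. We write $R_P^*f=\sup_{t>0}|R_P^tf|$.

Each truncation can be recovered from $R_Pf$. There is a real, radial, integrable function $b_k=b_{k,d}$, independent of $P$, such that
\begin{equation}\label{eq:fact}
R_P^t=M_k^tR_P,\qquad\text{where}\qquad M_k^tf(x)=\int_{\R^d}b_k(y)f(x-ty)\,dy.
\end{equation}
This goes back to Mateu, Orobitg, P\'erez and Verdera \cite{mv,mov,mopv} and is stated explicitly in \cite[Proposition 2.1]{kwz}. Put $M_k=M_k^1$ and $M_k^*f=\sup_{t>0}|M_k^tf|$. The norms of these two operators govern the inequalities
\begin{equation}\label{eq:ineq}
\|R_P^tf\|_p\le C\|R_Pf\|_p,\qquad\qquad \|R_P^*f\|_p\le C\|R_Pf\|_p.
\end{equation}

In \cite{mv,mov,mopv} the inequalities \eqref{eq:ineq} were proved for $1<p<\infty$ with constants depending on $d$. For $k=1,2$ the kernel $b_k$ is a probability density, and for $p\ge2$ one may take an absolute constant; when $k=1$ this is due to Liu, Melentijevi\'c and Zhu \cite{lmz}, following the $L^2$ estimate of Kucharski and Wr\'obel \cite{kw}. For general $k$, Kucharski, Wr\'obel and Zienkiewicz \cite[Theorems 1.2 and 2.3]{kwz} obtained a dimension-free constant, of size
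\begin{equation}\label{eq:kwz}
O(p^{k/2+2})\qquad\text{as }p\to\infty.
\end{equation}
A shorter proof of dimension-free boundedness, in which the dependence on $p$ is not tracked, was recently given by Kucharski and Kwa\'snicki \cite{kk}.

In the opposite direction, Kucharski, Kwa\'snicki and Wr\'obel \cite[Theorem 1.1]{kkw} showed that for $k\ge3$ the norm $\|M_k\|_{\infty\to\infty}=\|b_k\|_1$ tends to infinity with $d$, although $\|M_k\|_{2\to2}=1$. Their proof gives a lower bound of order $d^{k/2-1}$ for even $k$, and no rate for odd $k$.

These results leave open how large the constants in \eqref{eq:ineq} really are, and how boundedness in $d$ for finite $p$ turns into growth at $p=\infty$. Our main theorem answers both questions. Throughout the paper
\[
k\ge3,\qquad a=\frac k2-1,\qquad \Lambda_k(p,d)=\min(p,d)^{a/2}+d^{\,a-d/(2p)}.
\]

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ such that for all $d\ge2$ and $2\le p\le\infty$
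\[
C_k^{-1}\Lambda_k(p,d)\le\|M_k\|_{p\to p}\le\|M_k^*\|_{p\to p}\le C_k\Lambda_k(p,d).
\]
\end{theorem}

By duality this also gives the order of $\|M_k\|_{p\to p}$ for $1\le p\le2$. For a large fixed $p$ the dependence on $d$ is not monotone. The norm grows like $d^a$ until $d$ is about $p/\log p$. It then falls, and has order $p^{a/2}$ for all $d\ge ap$. The height of the peak is the optimal replacement for \eqref{eq:kwz}.

\begin{corollary}\label{cor:free}
Let $k\ge3$ and $2\le p<\infty$. For every $d\ge2$ and every $P$ of degree $k$, the best constant in either inequality in \eqref{eq:ineq} is comparable to $\Lambda_k(p,d)$. The best constant valid in all dimensions is, in either inequality, comparable to
\[
\Big(\frac p{\log p}\Big)^{k/2-1}.
\]
The constants of comparison depend only on $k$.
\end{corollary}

At $p=\infty$ Theorem \ref{thm:main} says that $\|b_k\|_1$ has order $d^a$. Here the leading coefficient can be found as well.

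\begin{theorem}\label{thm:L1}
For every $k\ge3$ there is $\phi_k\in L^1(\R)$ with
\[
\int_\R\phi_k(s)e^{-ius}\,ds=\frac{(iu)^a}{\Gamma(a+1)(1-iu)^{a+1}},\qquad u\in\R,
\]
and we have
\[
\lim_{d\to\infty}\frac{\|b_k\|_{L^1(\R^d)}}{(d/2)^{a}}=\|\phi_k\|_{L^1(\R)}>0.
\]
For even $k$ the limit is $\frac1{a!}\int_0^\infty|L_a(s)|e^{-s}\,ds$, where $L_a$ is the Laguerre polynomial.
\end{theorem}

Thus the lower bound for even $k$ in \cite[Section 3.3]{kkw} is asymptotically exact. For example, $\|b_4\|_1\sim d/e$.

\begin{remark}
We do not track the dependence on $k$. For $1<p<2$ we determine the order of the norm of $M_k$, but not that of $M_k^*$, for which our results give only a lower bound.
\end{remark}

\subsection{Overview of the method and structure of the paper}

In Section \ref{sec:form} we compute the Mellin and Laplace transforms of $b_k$ from the formula for $\widehat b_k$ in \cite{kkw}. This removes any distinction between odd and even $k$. It shows that $M_k$ acts like a derivative of order $a$ of the spherical means with respect to the radius, smoothed at scale $1/d$. Section \ref{sec:ker} makes this precise and proves Theorem \ref{thm:L1}.

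The lower bound is proved in Section \ref{sec:low} by testing on complex Gaussians. This choice is suggested by their extremal role for Gaussian kernels, in the work of Weissler \cite{weissler}, Epperson \cite{epperson} and Lieb \cite{lieb}.

The main work is in Section \ref{sec:sph}, where we measure the smoothness of spherical means in the radius when the dimension is at most a multiple of $p$. Interpolation between $L^2$ and $L^\infty$ is too weak for this. Instead we prove an inequality for Gaussian averages along parabolas in the plane (Lemma \ref{lem:plane}) and apply it one coordinate at a time, as is usual in the theory of hypercontractivity. A weight in this inequality compensates for the small Gaussian measure of a thin shell.

Section \ref{sec:up} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:free}. Large dimensions are reduced to dimension $\lfloor kp\rfloor$ by the method of rotations of Stein \cite{ss}. The idea of controlling $M_k^*$ by the smoothness of spherical means, combined with this reduction, comes from \cite{kk,kwasnicki}.

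\subsection{Notation}
\begin{enumerate}
\item We put $n=d/2$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le C_kY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The letters $c,C$ denote positive absolute constants. Complex powers are principal.

\item On the real line we use the Fourier transform $\mF h(u)=\int h(s)e^{-ius}\,ds$. The \emph{spectrum} of $h$ is the support of $\mF h$. We fix a Schwartz function $\varphi$ with spectrum in $[-2,2]$ and $\mF\varphi=1$ on $[-1,1]$. We set
\[
\psi(s)=\varphi(s)-\tfrac12\varphi(\tfrac s2),\qquad \psi_0=\varphi,\qquad \psi_j(s)=2^j\psi(2^js)\quad(j\ge1).
\]
The spectrum of $\psi$ lies in $\{\frac12\le|u|\le2\}$, and $\sum_{j\ge0}\mF\psi_j=1$.

\item $A_rf(x)$ is the mean of $f$ over the sphere with centre $x$ and radius $r$, and $\mS f=\sup_{r>0}A_r|f|$. By \cite{stein,ss},
\begin{equation}\label{eq:S}
\|\mS\|_{p\to p}\le C\qquad\text{for }2\le p\le\infty\text{, in every dimension at least }3.
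\end{equation}

\item All suprema defining maximal operators may be taken over countable dense sets of parameters. For $p<\infty$ it suffices to bound these operators on continuous functions with compact support. Interpolation means the Riesz--Thorin theorem applied to their linearizations.
\end{enumerate}

\section{Formulas for the Mellin and Laplace transforms of the kernel}\label{sec:form}

We use two facts from \cite[Propositions 2.1 and 2.2]{kkw}. The kernel $b_k$ is bounded near the origin, and $\int b_k(x)e^{-ix\cdot\xi}\,dx=m(|\xi|)$, where $m(0)=1$ and
\begin{equation}\label{eq:m}
m(r)=\frac{2^n\Gamma(n+a+1)}{\Gamma(a+1)}\int_r^\infty t^{-n}J_{n+k-1}(t)\,dt.
\end{equation}
For $\re w>0$ let
\[
Q(w)=\frac{e^{-w}}{\Gamma(a+1)}\int_0^\infty(w+v)^ae^{-v}\,dv
\]
be the normalized incomplete gamma function. Let $X$ be a random variable with the beta density proportional to $x^{n-1}(1-x)^a$ on $(0,1)$.

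\begin{proposition}\label{pro:form}
For $0\le\re z<\frac14$ we have
\begin{equation}\label{eq:beta}
\beta(z):=\int_{\R^d}b_k(x)|x|^{-2z}\,dx=\frac{\Gamma(1+a+z)}{\Gamma(1+a)\Gamma(1+z)}\cdot\frac{\Gamma(n+a+1)\Gamma(n-z)}{\Gamma(n)\Gamma(n+a+1-z)}.
\end{equation}
For $\re\omega>0$ we have
\begin{equation}\label{eq:lap}
\mL(\omega):=\int_{\R^d}b_k(x)e^{-\omega|x|^2}\,dx=\E\,Q(\omega X).
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\re z<\frac14$. Since $n\ge1$ and Bessel functions decay like $t^{-1/2}$, all integrals below converge absolutely. By \eqref{eq:m}, Fubini's theorem and \cite[10.22.43]{dlmf},
\[
\int_0^\infty m(r)r^{2z-1}\,dr=\frac{4^z}{2z}\,\frac{\Gamma(n+a+1)\Gamma(1+a+z)}{\Gamma(1+a)\Gamma(n+a+1-z)}.
\]
For $\omega>0$, Parseval's formula in polar coordinates gives
\[
\mL(\omega)=\frac1{\Gamma(n)}\int_0^\infty m(2\sqrt{\omega v})v^{n-1}e^{-v}\,dv.
\]
Therefore
\begin{equation}\label{eq:mel}
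\int_0^\infty\mL(\omega)\omega^{z-1}\,d\omega=\frac{\Gamma(1+a+z)}{z\Gamma(1+a)}\cdot\frac{\Gamma(n+a+1)\Gamma(n-z)}{\Gamma(n)\Gamma(n+a+1-z)}.
\end{equation}
The left side equals $\Gamma(z)\beta(z)$. This proves \eqref{eq:beta}, the case $\re z=0$ following by continuity.

The first factor on the right of \eqref{eq:mel} is the Mellin transform of $Q$, and the second is $\E X^{-z}$. By uniqueness of the Mellin transform, \eqref{eq:lap} holds for $\omega>0$. Both sides are holomorphic in $\re\omega>0$, so it holds there too.
\end{proof}

Let $B_k$ be the radial profile of $b_k$, and put $\kappa(s)=\frac12|\mathbb S^{d-1}|e^{ns}B_k(e^{s/2})$. Polar coordinates give
\begin{equation}\label{eq:kappa}
M_k^tf=\int_\R\kappa(s)A_{te^{s/2}}f\,ds,\qquad \|\kappa\|_1=\|b_k\|_1,\qquad \mF\kappa(u)=\beta(iu).
\end{equation}

\section{Kernel estimates --- proof of Theorem \ref{thm:L1}}\label{sec:ker}

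\begin{lemma}\label{lem:kappa}
Let $\mu\ge1$, and let $Z\in C_c^\infty(\R)$ satisfy $\|Z\|_\infty\le1$.
\begin{enumerate}
\item[(a)] We have $\|\kappa\|_1\lesssim d^a$ and $\int_{|s|>h}|\kappa|\lesssim h^{-a}$ for all $h>0$.
\item[(b)] If $\|Z^{(k)}\|_\infty\le\mu^k$, then $|\int\kappa Z|\lesssim\mu^a$.
\item[(c)] If $Z$ has a primitive bounded by $1/\mu$, then $|\int\kappa Z|\lesssim d^a(d/\mu)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in\{a,a+1\}$ and $\re w\ge1$. By Stirling's formula, $|\Gamma(w+\alpha)/\Gamma(w)|\approx|w|^\alpha$. For $1\le l\le k$ we have $(\log\Gamma)^{(l+1)}(w)=O(|w|^{-l})$, so the $l$th derivative of $\log\Gamma(w+\alpha)-\log\Gamma(w)$ is $O(|w|^{-l})$. Taking $w=1+iu$ and $w=n-iu$ in \eqref{eq:beta}, we get
\begin{equation}\label{eq:symb}
|(\mF\kappa)^{(l)}(u)|\lesssim(1+|u|)^{a-l}(1+|u|/d)^{-a-1},\qquad 0\le l\le k.
\end{equation}

For $\lambda=2^j$, $j\ge0$, put $\kappa_\lambda=\kappa*\psi_j$ and $c_\lambda=\lambda^a(1+\lambda/d)^{-a-1}$. Then $\kappa=\sum_\lambda\kappa_\lambda$ in $L^1$. Fourier inversion, \eqref{eq:symb} and integration by parts give
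\[
|\kappa_\lambda(s)|+\lambda^{-1}|\kappa_\lambda'(s)|\lesssim c_\lambda\lambda(1+\lambda|s|)^{-k}.
\]
In the same way, for $\lambda\ge2$ the function $\kappa_\lambda$ is the $k$th derivative of a function with $L^1$ norm $O(c_\lambda\lambda^{-k})$. Hence the four quantities in the lemma are bounded by multiples of
\[
\sum_\lambda c_\lambda,\qquad\sum_\lambda c_\lambda(1+\lambda h)^{1-k},\qquad\sum_\lambda c_\lambda\min(1,\mu/\lambda)^k,\qquad\sum_\lambda c_\lambda\min(1,\lambda/\mu),
\]
respectively. In the last sum we use $\min(1,\lambda/\mu)\le(\lambda/\mu)^{1/2}$. Since $0<a<k-1$, summing geometric series gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Let $\Phi_d(s)=n^{-a-1}\kappa(s/n)$, so that $\|\Phi_d\|_1=n^{-a}\|b_k\|_1$. By \eqref{eq:beta} and Stirling's formula, for $u\ne0$,
\[
\mF\Phi_d(u)=n^{-a}\beta(inu)\longrightarrow\frac{(iu)^a}{\Gamma(a+1)(1-iu)^{a+1}}\qquad\text{as }d\to\infty.
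\]
By \eqref{eq:symb}, $|\mF\Phi_d(u)|\lesssim(1+|u|)^{-1}$. Thus $\Phi_d$ converges in $L^2(\R)$, and so in $L^1$ on bounded intervals, to a function $\phi_k\ne0$ with the stated Fourier transform. Lemma \ref{lem:kappa}(a) gives $\int_{|s|>R}|\Phi_d|\lesssim R^{-a}$ uniformly in $d$. Hence the convergence holds in $L^1(\R)$.

If $a$ is an integer, then $\int_0^\infty L_a(s)e^{-ws}\,ds=(w-1)^aw^{-a-1}$ for $\re w>0$. With $w=1-iu$ this shows that $\phi_k(-s)=\frac{(-1)^a}{a!}L_a(s)e^{-s}\ind_{s>0}$.
\end{proof}

\section{Gaussian test functions --- proof of the lower bound in Theorem \ref{thm:main}}\label{sec:low}

By duality and interpolation, $\|M_k\|_{p\to p}$ is nondecreasing in $p\in[2,\infty]$. It is at least $m(0)=1$.

\begin{proposition}\label{pro:low}
There is $L\ge2$, depending only on $k$, such that for $2\le p\le\infty$ and $L\le\lambda\le d/L$
\[
\|M_k\|_{p\to p}\gtrsim\lambda^a\min(1,p/\lambda^2)^{d/(2p)}.
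\]
\end{proposition}

\begin{proof}
By monotonicity in $p$ we may assume that $p\le\lambda^2$. Let
\[
z_1=1+i\lambda,\qquad z_2=\lambda^2-1-i\lambda,\qquad \omega=\frac{z_1z_2}{z_1+z_2}=2-\lambda^{-2}+i(\lambda-2\lambda^{-1}),
\]
and $f_l(x)=e^{-z_l|x|^2}$ for $l=1,2$. Computing the convolution of two Gaussians, we find
\[
\int_{\R^d}(M_kf_1)f_2=(\pi/\lambda^2)^n\mL(\omega).
\]
We have $\|f_1\|_p=(\pi/p)^{n/p}$. The condition $p\le\lambda^2$ means that $p'(\lambda^2-1)\ge\lambda^2$, so $\|f_2\|_{p'}\le(\pi/\lambda^2)^{n/p'}$. Therefore
\[
\|M_k\|_{p\to p}\ge(p/\lambda^2)^{n/p}|\mL(\omega)|.
\]

It remains to show that $|\mL(\omega)|\gtrsim\lambda^a$. Note that $1\le\re\omega\le2$ and $\lambda\le|\omega|\le2\lambda$. Uniformly in $\re w>0$ we have
\[
\Gamma(a+1)Q(w)=w^ae^{-w}+O((1+|w|)^{a-1}).
\]
This is clear for $|w|\le1$. For $|w|\ge1$ it follows by differentiating $(w+v)^a$ in $v$, since $|w|\le|w+v|\le|w|(1+v)$. As $a\ge\frac12$, the error is $O(\lambda^{a-1/2})$ for $|w|\le2\lambda$. Moreover,
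\[
|X^ae^{-\omega X}-e^{-\omega}|\lesssim\lambda(1-X),\qquad \E(1-X)=\frac{a+1}{n+a+1}\le\frac kd.
\]
Hence \eqref{eq:lap} gives
\[
\Gamma(a+1)\mL(\omega)=\omega^a\big(e^{-\omega}+O(\lambda/d)+O(\lambda^{-1/2})\big).
\]
Since $|e^{-\omega}|\ge e^{-2}$, it suffices to take $L$ large.
\end{proof}

We now prove that $\|M_k\|_{p\to p}\gtrsim\Lambda_k(p,d)$. If $d<L^2$, then $\Lambda_k(p,d)\lesssim1$, so assume $d\ge L^2$.

For the first term of $\Lambda_k$ take $\lambda=\min(p,d)^{1/2}\le d/L$. If $\lambda<L$, the term is $O(1)$. Otherwise Proposition \ref{pro:low} gives $\|M_k\|_{p\to p}\gtrsim\lambda^a$, as required.

The second term is at most $1$ unless $d/p<2a$. In that case take $\lambda=d/L$. Then $\min(1,p/\lambda^2)\ge(2ad)^{-1}$, and
\[
\|M_k\|_{p\to p}\gtrsim d^a(2ad)^{-d/(2p)}\ge(2a)^{-a}d^{\,a-d/(2p)}.
\]

\section{Smoothness of spherical means in the radius}\label{sec:sph}

\subsection{An inequality in the plane}

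Let $\gamma_\nu$ be the standard Gaussian density on $\R^\nu$. For functions $u$ on $\R^2$ and $\rho$ on $\R$ define
\[
\mG u(x,s)=\int_\R u(x-y,s-y^2)\gamma_1(y)\,dy,\qquad\mG\rho(s)=\int_\R\rho(s-y^2)\gamma_1(y)\,dy.
\]
Call a positive function $\rho$ \emph{$\eta$-moderate} if $\rho(s+t)\le(1+\eta|t|)^2\rho(s)$ for all $s,t\in\R$. In that case $\mG\rho$ is $\eta$-moderate too.

\begin{lemma}\label{lem:plane}
There are absolute constants $\eps\in(0,\frac14)$ and $C_0$ with the following property. Let $2\le p<\infty$, $\theta\in\R\setminus\{0\}$ and $\eta=\eps\min(1,|\theta|)$, and let $\rho$ be $\eta$-moderate. Let $u$ be bounded and continuous on $\R^2$, and suppose that each $u(x,\cdot)$ has spectrum in $[\theta-\eps|\theta|,\theta+\eps|\theta|]$. Then
\[
\int_{\R^2}\Big|\frac{\mG u(x,s)}{\mG\rho(s)}\Big|^p\,dx\,ds\le\frac{C_0}{\eta\sqrt p}\int_{\R^2}\Big|\frac{u(x,s)}{\rho(s)}\Big|^p\,dx\,ds.
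\]
\end{lemma}

The idea is that Jensen's inequality is nearly sharp only on parabolas along which $u/\rho$ is nearly constant. Since $u$ oscillates in $s$, two such parabolas can cross only at a small angle.

\begin{proof}
By conjugation we may assume $\theta>0$. Put $v=u/\rho$ and assume $v\in L^p(\R^2)$. The constants $c,C$ below do not depend on $\eps$.

\emph{Step 1: oscillation in $s$.} Let $\sigma=\eps\theta\ge\eta$ and
\[
U(x,s)=\max\Big(|v(x,s)|,\ \frac\sigma2\int_\R\frac{|v(x,s-r)|}{(1+\sigma|r|)^2}\,dr\Big).
\]
The second entry is an average of translates of $|v|$, so $\|U\|_p^p\le2\|v\|_p^p$. We claim that
\begin{equation}\label{eq:osc}
|v(x,s+t)-e^{i\theta t}v(x,s)|\le C\eps\theta|t|\,U(x,s),\qquad|t|\le2/\theta.
\end{equation}
The function $w(s)=e^{-i\theta s}u(x,s)$ has spectrum in $[-\sigma,\sigma]$, so it equals its convolution with $2\sigma\varphi(2\sigma\,\cdot)$. Since $\sigma|t|\le1$ and $\rho$ is $\sigma$-moderate,
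\[
|w(s+t)-w(s)|\le C\sigma^2|t|\int_\R\frac{|w(s-r)|}{(1+\sigma|r|)^4}\,dr\le C\sigma|t|\rho(s)U(x,s).
\]
Also $|\rho(s)/\rho(s+t)-1|\le3\sigma|t|$. The left side of \eqref{eq:osc} equals $|w(s+t)/\rho(s+t)-w(s)/\rho(s)|$, and the claim follows.

\emph{Step 2: the deficit in Jensen's inequality.} The function $\pi_s(y)=\rho(s-y^2)\gamma_1(y)/\mG\rho(s)$ is a probability density. As $\eta\le1$, it lies between $c(1+y^2)^{-2}\gamma_1(y)$ and $C(1+y^2)^2\gamma_1(y)$. Hence
\begin{equation}\label{eq:pi}
ce^{-2l^2/3}\le\pi_s(y)\le Ce^{-2l^2/5},\qquad l\in\Z,\quad y\in[l,l+2],\quad s\in\R.
\end{equation}
Define functions $E$ and $V$ of $(x,s)$ by
\[
E=\frac{\mG u}{\mG\rho}=\int v(x-y,s-y^2)\pi_s(y)\,dy,\qquad V^p=\int U(x-y,s-y^2)^p\pi_s(y)\,dy.
\]
Then $|E|\le V$. Where $0<V<\infty$, define $\delta\in[0,1]$ by $|E|^2=(1-\delta^2)V^2$. Elsewhere put $\delta=1$. We have $|E|^p\le V^pe^{-p\delta^2/2}$. Since $p\ge2$, we also have, where $V<\infty$,
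\begin{equation}\label{eq:var}
\int|v(x-y,s-y^2)-E|^2\pi_s(y)\,dy\le V^2-|E|^2=\delta^2V^2.
\end{equation}
By Tonelli's theorem, $\|E\|_p^p\le\int U(x_0,s_0)^pI(x_0,s_0)\,dx_0\,ds_0$, where
\[
I(x_0,s_0)=\int_\R e^{-p\delta(z(y))^2/2}\pi_{s_0+y^2}(y)\,dy,\qquad z(y)=(x_0+y,s_0+y^2).
\]
So it suffices to fix $(x_0,s_0)$ and prove $I(x_0,s_0)\le C/(\eta\sqrt p)$.

\emph{Step 3: two parabolas through $(x_0,s_0)$.} Let $l^2\le p$ and $y_1,y_2\in[l,l+1]$. Put $h=y_2-y_1$ and suppose that $\theta|h|\le1$. Write $E_j,V_j,\delta_j$ for the values at $z(y_j)$. We claim that, if $\eps$ is small enough,
\begin{equation}\label{eq:angle}
\theta|h|\le Ce^{l^2/3}(\delta_1+\delta_2).
\end{equation}
We may assume that $\delta_1,\delta_2\le\frac12$ and $V_1\le V_2$. For $0\le\xi\le1$ consider the points
\[
q_j(\xi)=z(y_j)-\big(y_j+\xi,(y_j+\xi)^2\big)=(x_0-\xi,\ s_0-2y_j\xi-\xi^2).
\]
Let $\|\cdot\|$ be the norm of $L^2([0,1],d\xi)$. By \eqref{eq:pi} and \eqref{eq:var},
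\[
\|v(q_j)-E_j\|\le Ce^{l^2/3}\delta_jV_2.
\]
By H\"older's inequality, \eqref{eq:pi} and $l^2\le p$, we have $\|U(q_2)\|\le(Ce^{2l^2/3})^{1/p}V_2\le CV_2$. Since $q_1(\xi)=q_2(\xi)+(0,2h\xi)$, the estimate \eqref{eq:osc} now gives
\[
\|E_1-e^{2i\theta h\xi}E_2\|\le C\big(e^{l^2/3}(\delta_1+\delta_2)+\eps\theta|h|\big)V_2.
\]
On the other hand, $|E_2|\ge V_2/2$, and the squared distance from $e^{2i\theta h\xi}$ to the constants is $1-\sin^2(\theta h)/(\theta h)^2\ge c(\theta h)^2$. The left side is therefore at least $c\theta|h|V_2$. We fix $\eps$ so small that the last term on the right can be absorbed. This proves \eqref{eq:angle}.

\emph{Step 4: summation.} For $l^2\le p$ split $[l,l+1]$ into $\lceil\theta\rceil$ equal intervals, and let $H$ be one of them. By \eqref{eq:angle}, the set $\{y\in H:\delta(z(y))\le\tau\}$ has diameter at most $Ce^{l^2/3}\tau/\theta$. Thus
\[
\int_He^{-p\delta(z(y))^2/2}\,dy\le\frac{Ce^{l^2/3}}\theta\int_0^\infty p\tau^2e^{-p\tau^2/2}\,d\tau\le\frac{Ce^{l^2/3}}{\theta\sqrt p}.
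\]
Using the upper bound in \eqref{eq:pi}, we conclude that
\[
I(x_0,s_0)\le\frac{C\lceil\theta\rceil}{\theta\sqrt p}\sum_{l^2\le p}e^{-l^2/15}+C\sum_{l^2>p}e^{-2l^2/5}\le\frac C{\eta\sqrt p}.\qedhere
\]
\end{proof}

\subsection{Iteration over the coordinates}

In the rest of this section we work on $\R^\nu$, $\nu\ge8$. Let $\chi_\nu$ be the density of $|y|^2$ under $\gamma_\nu$; it is proportional to $s^{\nu/2-1}e^{-s/2}$ for $s>0$. By Stirling's formula,
\begin{equation}\label{eq:chi}
c\,l^{-1/2}\le\chi_l(l)\le\|\chi_l\|_\infty\le Cl^{-1/2},\qquad l\ge2.
\end{equation}
For $f\in C_c(\R^\nu)$ and $\tau>-\sqrt\nu$ put
\[
g(\tau)=\sqrt\nu\,\chi_\nu(\nu+\sqrt\nu\,\tau),\qquad G_x(\tau)=g(\tau)A_{(\nu+\sqrt\nu\tau)^{1/2}}f(x),
\]
and extend both functions by zero. Then $G_x\in C_c(\R)$. We measure its smoothness by
\[
\Omega_jf(x)=\|\psi_j*G_x\|_\infty=\sup_{\tau\in\R}|K_{j,\tau}*f(x)|,\qquad K_{j,\tau}(y)=\psi_j\Big(\tau-\frac{|y|^2-\nu}{\sqrt\nu}\Big)\gamma_\nu(y).
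\]
The second expression defines $\Omega_j$ on every $L^p$. The kernels are radial and, since $\|g\|_\infty\le C$, they satisfy
\begin{equation}\label{eq:K}
\|K_{j,\tau}\|_1\le C,\qquad|K_{j,\tau}|\le C2^j\gamma_\nu,\qquad|\nabla K_{j,\tau}(y)|\le C4^j|y|\gamma_\nu(y).
\end{equation}
We shall repeatedly use that $\nu^{1/p}\lesssim1$ and $C_k^{\nu/p}\lesssim1$ when $\nu\le2kp$.

\begin{proposition}\label{pro:omega}
If $2\le p<\infty$ and $\nu\le2kp$, then for $j\ge0$
\begin{align}
\|\Omega_j\|_{p\to p}&\lesssim2^{j/p}\min(2^j,\sqrt\nu)^{-\nu/p},\label{eq:om1}\\
\|\Omega_j\|_{p\to p}&\lesssim2^{-j(\nu-3)/(2p)}.\label{eq:om2}
\end{align}
\end{proposition}

\begin{proof}
For $j=0$ use \eqref{eq:K}. Let $j\ge1$ and $\mu=2^j/\sqrt\nu$. For a Schwartz function $\Psi$ with spectrum in $[-2,2]$ write $\Psi_\mu=\mu\Psi(\mu\,\cdot)$, and set
\[
u_l(x,s)=\int_{\R^l}f(x-(y,0))\Psi_\mu(s-|y|^2)\gamma_l(y)\,dy,\qquad 2\le l\le\nu.
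\]
For $\Psi=\psi$ we have $\Omega_jf(x)=\sqrt\nu\sup_s|u_\nu(x,s)|$. Bernstein's inequality in $s$ gives
\begin{equation}\label{eq:bern}
\big\|\sup_s|u_\nu(\cdot,s)|\big\|_{L^p(\R^\nu)}\le C\mu^{1/p}\|u_\nu\|_{L^p(\R^{\nu+1})}.
\end{equation}

By a partition of unity, $\psi$ is a fixed finite sum of functions $\Psi$, each with spectrum in an interval $[\omega-\eps|\omega|,\omega+\eps|\omega|]$ with $\frac12\le|\omega|\le2$. To prove \eqref{eq:om1} it suffices to treat one of them. Put $\theta=\omega\mu$, $\eta=\eps\min(1,|\theta|)$, and
\[
\rho_2(s)=\eta(1+\eta|s|)^{-2},\qquad\rho_{l+1}=\mG\rho_l.
\]
These weights are $\eta$-moderate. Since $\|\rho_2\|_1=2$, it follows from \eqref{eq:chi} that
\begin{equation}\label{eq:rho}
\rho_\nu=\rho_2*\chi_{\nu-2}\le C\nu^{-1/2}.
\end{equation}

After multiplication by $(1+\eta|s|)^3$, the functions $|\Psi_\mu|$ and $\chi_2$ have $L^1$ norms at most $C$, and supremum norms at most $C\mu$ and $C$, respectively. Hence $|\Psi_\mu|*\chi_2(s)\le C\min(1,\mu)(1+\eta|s|)^{-3}$. By Minkowski's inequality,
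\[
\|u_2(\cdot,s)\|_p\le C\eta(1+\eta|s|)^{-3}\|f\|_p,\qquad\text{so}\qquad\|u_2/\rho_2\|_p\le C\eta^{-1/p}\|f\|_p.
\]
Now $u_{l+1}$ is obtained from $u_l$ by applying $\mG$ in the variables $(x_{l+1},s)$. Each $u_l(x,\cdot)$ has spectrum contained in that of $\Psi_\mu$. We apply Lemma \ref{lem:plane} for $l=2,\dots,\nu-1$, integrating each time over the remaining variables. This gives
\[
\|u_\nu/\rho_\nu\|_p\le C\eta^{-1/p}\Big(\frac{C_0}{\eta\sqrt p}\Big)^{(\nu-2)/p}\|f\|_p.
\]
We have $\mu/\eta\le C2^j$ and $\eta\sqrt p\gtrsim\eta\sqrt\nu\approx\min(2^j,\sqrt\nu)$. Together with \eqref{eq:bern}, \eqref{eq:rho} and $\nu^{1/p}\lesssim1$, this proves \eqref{eq:om1}.

If $2^j\le\sqrt\nu$, then \eqref{eq:om2} follows from \eqref{eq:om1}. Otherwise take $\Psi=\psi$. For $\sigma$ in the spectrum of $\Psi_\mu$ we have $|\sigma|\ge\mu/2$, so for all $\xi\in\R^\nu$
\[
\Big|\int_{\R^\nu}e^{-i\xi\cdot y-i\sigma|y|^2}\gamma_\nu(y)\,dy\Big|\le|1+2i\sigma|^{-\nu/2}\le\mu^{-\nu/2}.
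\]
Plancherel's theorem in $\R^{\nu+1}$ gives $\|u_\nu\|_2\le C\mu^{(1-\nu)/2}\|f\|_2$. By \eqref{eq:bern} with exponent $2$, $\|\Omega_j\|_{2\to2}\le C\sqrt\nu\,\mu^{1-\nu/2}$. Interpolating with $\|\Omega_j\|_{\infty\to\infty}\le C$, we get
\[
\|\Omega_j\|_{p\to p}\le C\nu^{1/p}\mu^{-(\nu-2)/p}=C\nu^{\nu/(2p)}2^{-j(\nu-2)/p}.
\]
The geometric mean of this bound and \eqref{eq:om1} is \eqref{eq:om2}.
\end{proof}

\subsection{Summation over the frequencies}

Let $j_0=\lfloor\log_2\sqrt\nu\rfloor$ and $W=\sum_{j=0}^{j_0}2^{ja}\Omega_j$. Estimating $W$ by the triangle inequality would lose a factor $\log\nu$ when $\nu/p$ is close to $a$. We avoid this by localizing and then using the pointwise optimization of Hedberg \cite{hedberg}.

\begin{proposition}\label{pro:W}
If $8\le p<\infty$ and $\nu\le kp$, then $\|W\|_{p\to p}\lesssim1+\nu^{a/2-\nu/(2p)}$.
\end{proposition}

\begin{proof}
Let $\alpha=\nu/p\le k$. For $j\le j_0$ we have
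\begin{equation}\label{eq:three}
\|\Omega_j\|_{p\to p}\lesssim2^{-j\alpha},\qquad\|\Omega_j\|_{p/2\to p/2}\lesssim2^{-2j\alpha},\qquad\|\Omega_j\|_{p\to\infty}\lesssim1.
\end{equation}
The first two bounds come from \eqref{eq:om1}. The third holds because $\|K_{j,\tau}\|_{p'}\le C2^{j/p}$ by \eqref{eq:K}. If $\alpha\le a/2$, we sum the first bound as a geometric series. So let $\alpha>a/2$ and put $W'=\sum_{j\le j_0}2^{j\alpha}\Omega_j$. Since $Wf\le\max(1,\nu^{(a-\alpha)/2})W'f$, it suffices to prove $\|W'\|_{p\to p}\lesssim1$.

Let $R=2\sqrt\nu$, and suppose first that $f$ is supported in a ball of radius $2R$. This ball has volume at most $C^\nu$, so $\|f\|_{p/2}\lesssim\|f\|_p$. Put
\[
F_1=\max_{j\le j_0}\Omega_jf,\qquad F_2=\max_{j\le j_0}2^{2j\alpha}\Omega_jf.
\]
By \eqref{eq:three}, $\|F_1\|_\infty\lesssim\|f\|_p$ and $\|F_2\|_{p/2}\lesssim(j_0+1)^{2/p}\|f\|_{p/2}\lesssim\|f\|_p$. Since $\alpha>a/2$,
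\[
W'f\le\sum_j\min(2^{j\alpha}F_1,2^{-j\alpha}F_2)\lesssim\sqrt{F_1F_2}.
\]
Hence $\|W'f\|_p\lesssim\|F_1\|_\infty^{1/2}\|F_2\|_{p/2}^{1/2}\lesssim\|f\|_p$.

For general $f$ and $|x-z|<R$, the bound \eqref{eq:K} gives
\[
W'f(x)\le W'(f\ind_{B(z,2R)})(x)+H*|f|(x),\qquad H=C\nu^{(k+1)/2}\gamma_\nu\ind_{|y|>R}.
\]
As $\int e^{|y|^2/4}\gamma_\nu(y)\,dy=2^{\nu/2}$, we have $\|H\|_1\le C\nu^{(k+1)/2}2^{\nu/2}e^{-\nu}\lesssim1$. Take $L^p$ norms over $\{(x,z):|x-z|<R\}$ with respect to $dx\,dz/|B(0,R)|$. By the previous paragraph,
\[
\|W'f\|_p\lesssim\Big(\frac1{|B(0,R)|}\int\|f\ind_{B(z,2R)}\|_p^p\,dz\Big)^{1/p}+\|f\|_p=(2^{\nu/p}+1)\|f\|_p\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\subsection{Passage to all scales}

For $m\in\Z$ let $K^{[m]}(y)=t^{-\nu}K(y/t)$, where $t=e^{m/\sqrt\nu}$. Given a countable family $\mK$ of radial Schwartz kernels, put
\[
\mU f=\sup_{K\in\mK}|K*f|,\qquad\mU^\sharp f=\sup_{m\in\Z}\sup_{K\in\mK}|K^{[m]}*f|.
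\]

\begin{lemma}\label{lem:scales}
Let $2\le p<\infty$ and $D\ge\nu$. If $\|\nabla K\|_1+\||y|K\|_1\le D$ for all $K\in\mK$, then
\[
\|\mU^\sharp\|_{p\to p}\le C(\nu\log D)^{1/p}\|\mU\|_{p\to p}+C/D.
\]
\end{lemma}

\begin{proof}
Let $h_m=\gamma_\nu^{[m]}$ and $N=\lceil3\sqrt\nu\log D\rceil$, so that $e^{N/\sqrt\nu}\ge D^3$. For $K\in\mK$,
\begin{gather*}
\|K-K*h_{-N}\|_1\le\|\nabla K\|_1\||y|h_{-N}\|_1\le1/D,\\
\Big\|K*h_N-h_N\int K\Big\|_1\le\||y|K\|_1\|\nabla h_N\|_1\le1/D.
\end{gather*}
Also $|\int K|\le\|\widehat K\|_\infty\le\|\mU\|_{p\to p}$. Thus $K-K*(h_{-N}-h_N)$ is a radial kernel with $L^1$ norm at most $\|\mU\|_{p\to p}+2/D$. With $f_m=(h_{m-N}-h_{m+N})*f$ we obtain
\[
\mU^\sharp f\le\Big(\sum_m\sup_{K\in\mK}|K^{[m]}*f_m|^p\Big)^{1/p}+(\|\mU\|_{p\to p}+2/D)\,\mS f.
\]
The Fourier transforms of $h_{m-N}-h_{m+N}$ take values in $[0,1]$, and their sum over $m$ is at most $2N$. Hence $\sum_m\|f_m\|_2^2\le2N\|f\|_2^2$. Since $\|f_m\|_\infty\le2\|f\|_\infty$, interpolation gives $(\sum_m\|f_m\|_p^p)^{1/p}\le2(2N)^{1/p}\|f\|_p$. The lemma follows from dilation invariance and \eqref{eq:S}.
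\end{proof}

Let $8\le p<\infty$ and $\nu\le kp$. By \eqref{eq:K}, the lemma applies to $\Omega_j$ with $D=C(2^j\nu)^k$. Then $(\nu\log D)^{1/p}\lesssim2^{j/p}$, and $1/D$ is dominated by the right sides of \eqref{eq:om1} and \eqref{eq:om2}. Therefore
\begin{equation}\label{eq:omsharp}
\|\Omega_j^\sharp\|_{p\to p}\lesssim2^{2j/p}\min(2^j,\sqrt\nu)^{-\nu/p},\qquad\|\Omega_j^\sharp\|_{p\to p}\lesssim2^{-j(\nu-5)/(2p)}.
\end{equation}
The operator $W$ corresponds to the kernels $\sum_{j\le j_0}e^{i\vartheta_j}2^{ja}K_{j,\tau_j}$ with rational $\vartheta_j,\tau_j$. Here we may take $D=C\nu^k$, and Proposition \ref{pro:W} gives
\begin{equation}\label{eq:Wsharp}
\|W^\sharp\|_{p\to p}\lesssim1+\nu^{a/2-\nu/(2p)}.
\end{equation}

\section{Maximal estimates --- proofs of the upper bound in Theorem \ref{thm:main} and of Corollary \ref{cor:free}}\label{sec:up}

\subsection{Proof of Theorem \ref{thm:main} --- reductions}

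For $p=\infty$ the upper bound is Lemma \ref{lem:kappa}(a). For $p=2$ it is the known estimate $\|M_k^*\|_{2\to2}\lesssim1$, valid for all $d\ge2$; see \cite[Theorem 2.3]{kwz} and \cite[Theorem 1.1]{kk}. Interpolation between these two settles the case $d<8$. Since $\Lambda_k(8,d)\lesssim1$, interpolation also reduces the range $2\le p\le8$ to $p=8$. We may therefore assume that $d\ge8$ and $8\le p<\infty$.

Put $\nu=\min(d,\lfloor kp\rfloor)\ge8$. Keep the function $\kappa$ belonging to dimension $d$, and define on $\R^\nu$
\[
T^tf=\int_\R\kappa(s)A_{te^{s/2}}f\,ds,\qquad T^*f=\sup_{t>0}|T^tf|.
\]
The uniform measure on $\mathbb S^{d-1}$ is the average of the rotated copies of the uniform measure on $\mathbb S^{\nu-1}\times\{0\}$. By \eqref{eq:kappa}, $M_k^t$ is thus the average over $O(d)$ of the conjugates of $T^t$ acting in the first $\nu$ variables. Minkowski's inequality and Fubini's theorem give
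\[
\|M_k^*\|_{L^p(\R^d)\to L^p(\R^d)}\le\|T^*\|_{L^p(\R^\nu)\to L^p(\R^\nu)}.
\]

\subsection{Proof of Theorem \ref{thm:main} --- a pointwise estimate}

Let $f\in C_c(\R^\nu)$ and $t^2=\nu e^h$ with $|h|\le\nu^{-1/2}$. We claim that
\begin{equation}\label{eq:point}
|T^tf(x)|\lesssim\nu^{a/2}\mS f(x)+\sum_{j\ge0}w_j\Omega_jf(x),
\end{equation}
where $w_0=\nu^{a/2}$ and
\[
w_j=\min\Big((2^j\sqrt\nu)^a,\ d^a\Big(\frac d{2^j\sqrt\nu}\Big)^{1/2}\Big),\qquad j\ge1.
\]

Fix $\zeta\in C_c^\infty(-3,3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2,2]$. In the formula
\[
T^tf(x)=\int_\R\kappa(s-h)A_{\sqrt{\nu e^s}}f(x)\,ds
\]
insert $1=\zeta(\sqrt\nu s)+(1-\zeta(\sqrt\nu s))$. On the support of the second summand $|s-h|\ge\nu^{-1/2}$. By Lemma \ref{lem:kappa}(a), it contributes $O(\nu^{a/2}\mS f(x))$.

Let $\tau(v)=\sqrt\nu(e^{v/\sqrt\nu}-1)$, so that $\nu+\sqrt\nu\,\tau(v)=\nu e^{v/\sqrt\nu}$. The series $\sum_j\psi_j*G_x$ converges uniformly to $G_x$. The first summand therefore contributes
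\[
\sum_{j\ge0}\int_\R\kappa(s-h)Z_j(\sqrt\nu s)\,ds,\qquad Z_j(v)=\frac{\zeta(v)}{g(\tau(v))}\,(\psi_j*G_x)(\tau(v)).
\]
We have $\tau'(v)=e^{v/\sqrt\nu}$, $g(0)\approx1$ by \eqref{eq:chi}, and
\[
\frac d{dv}\log g(\tau(v))=-\frac1{\sqrt\nu}-\frac{\tau(v)}2.
\]
Hence on $[-3,3]$ the functions $\tau$, $1/\tau'$ and $1/(g\circ\tau)$, together with their first $k$ derivatives, are $O(1)$. By Bernstein's inequality and the chain rule,
\[
\|Z_j\|_\infty+2^{-jk}\|Z_j^{(k)}\|_\infty\lesssim\Omega_jf(x).
\]
For $j\ge1$ the spectrum of $\psi_j*G_x$ lies in $\{2^{j-1}\le|u|\le2^{j+1}\}$. So this function has a primitive $Y_j$ with $\|Y_j\|_\infty\le C2^{-j}\Omega_jf(x)$. Write
\[
Z_j=\frac\zeta{(g\circ\tau)\,\tau'}\,(Y_j\circ\tau)'
\]
and integrate by parts. It follows that $Z_j$ has a primitive of size $O(2^{-j}\Omega_jf(x))$. Parts (b) and (c) of Lemma \ref{lem:kappa}, with $\mu=2^j\sqrt\nu$, now give \eqref{eq:point}.

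\subsection{Proof of Theorem \ref{thm:main} --- conclusion}

The dilates by $e^{m/\sqrt\nu}$, $m\in\Z$, of the range of $t$ in \eqref{eq:point} cover $(0,\infty)$. We distinguish two cases.

Suppose that $d\le kp$, so that $\nu=d$. Then \eqref{eq:point} and its dilates give
\[
T^*f\lesssim d^{a/2}(\mS f+W^\sharp f)+d^a\sum_{j>j_0}2^{(j_0-j)/2}\Omega_j^\sharp f.
\]
By \eqref{eq:S}, \eqref{eq:Wsharp} and the first bound in \eqref{eq:omsharp},
\[
\|T^*\|_{p\to p}\lesssim d^{a/2}+d^{\,a-d/(2p)}\Big(1+\sum_{j>j_0}2^{(j_0-j)/2}2^{2j/p}\Big).
\]
Since $p\ge8$, the last sum is $O(2^{2j_0/p})=O(1)$. Also $d\le k\min(p,d)$. Hence $\|T^*\|_{p\to p}\lesssim\Lambda_k(p,d)$.

Suppose that $d>kp$, so that $\nu=\lfloor kp\rfloor$. Now we use
\[
T^*f\lesssim\nu^{a/2}\Big(\mS f+\sum_{j\ge0}2^{ja}\Omega_j^\sharp f\Big).
\]
We have $(\nu-5)/(2p)\ge k/2-3/p\ge a+\frac58$. By \eqref{eq:S} and the second bound in \eqref{eq:omsharp},
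\[
\|T^*\|_{p\to p}\lesssim\nu^{a/2}\lesssim p^{a/2}\le\Lambda_k(p,d).
\]
This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:free}}

The functions $R_Pf$, with $f$ in the Schwartz class, are dense in $L^p$ for $2\le p<\infty$. Indeed, suppose that $F\in L^{p'}$ is orthogonal to all of them. By the Hausdorff--Young inequality $\widehat F$ is a function, and it vanishes almost everywhere outside the null set $\{P=0\}$. So $F=0$. In view of \eqref{eq:fact}, the best constants in \eqref{eq:ineq} are therefore $\|M_k\|_{p\to p}$ and $\|M_k^*\|_{p\to p}$. This gives the first assertion.

It remains to show that $\sup_{d\ge2}\Lambda_k(p,d)\approx q^a$, where $q=p/\log p$. Note that $\max(e,\sqrt p)\le q\le p^2$. The first term of $\Lambda_k$ is at most $p^{a/2}\le q^a$. The second is at most $q^a$ if $d\le q$. If $d=xq$ with $x\ge1$, then $\log d\ge\frac12\log p$, and
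\[
d^{\,a-d/(2p)}\le q^ax^ae^{-x/4}\lesssim q^a.
\]
Conversely, for $d=\lfloor q\rfloor\ge2$ we have $d\log d\le2p$. Hence $\Lambda_k(p,d)\ge e^{-1}(q/2)^a$, and the proof is complete.

\end{document}
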